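\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\newcommand{\gi}{\gamma^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pf}{\noindent\textbf{Proof}.\hspace{0.1in}}
\newcommand{\pfof}[1]{\noindent\textbf{Proof of #1}.\hspace{0.1in}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Eternal Domination in Almost All Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that $\gi(G)\le(2+o(1))\alpha(G)$ for almost all graphs $G$, and
for random graphs of every density whose average degree tends to infinity.
This determines the order of the eternal domination number of $G(n,p)$ for
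all $p$. The triples $(\alpha,\gi,\theta)$ that occur in graphs are also
completely characterized.
\end{abstract}

\section{Definitions}

All graphs $G=(V,E)$ are finite and simple. For $X\subseteq V$, the set $N[X]$
consists of $X$ and all neighbors of its vertices. A \emph{non-edge} is a pair
of distinct non-adjacent vertices, each of which is a \emph{non-neighbor} of
the other. We write $D+v$ for $D\cup\{v\}$ and $D-u$ for $D\setminus\{u\}$.

The \emph{domination number} $\gamma(G)$ is the least size of a set $D$ with
$N[D]=V$. The \emph{independence number} $\alpha(G)$ is the greatest size of a
set containing no edge. The \emph{clique covering number} $\theta(G)$ is the
least number of cliques that partition $V$. A \emph{bipartite hole} is an
ordered pair $(X,Y)$ of disjoint, possibly empty, sets of vertices with no
edge between $X$ and $Y$. Let $h(G)$ be the largest $a$ for which $G$ has a
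bipartite hole with $|X|=|Y|=a$.

The random graph $G(n,p)$ has $n$ vertices, and each pair is an edge
independently with probability $p=p(n)\in(0,1)$. An event holds \emph{with
high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
A property holds for \emph{almost all graphs} if it holds w.h.p.\ in
$G(n,1/2)$. When discussing $G(n,p)$ we always put
\[
q=1-p,\qquad \lambda=\ln(1/q),\qquad L=\frac{\ln(np)}{\lambda},
\]
so that $q^{L}=1/(np)$.

\section{Eternal Domination}

In the \textbf{eternal domination problem}, introduced by Burger et al.\
\cite{BCG}, a defender places guards on distinct vertices of $G$. In each
round an attacker picks an unoccupied vertex, and the defender must move one
guard to it along an edge. The \emph{eternal domination number} $\gi(G)$ is
the least number of guards with which the defender can answer every infinite
sequence of attacks.

Call a nonempty family $\mathcal{D}$ of vertex sets of one common size
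\emph{closed} if, for every $D\in\mathcal{D}$ and every $v\notin D$, some
neighbor $u\in D$ of $v$ satisfies $D-u+v\in\mathcal{D}$. The defender can
stay inside such a family forever, so a closed family of $k$-sets shows that
$\gi(G)\le k$. We also use the fact that deleting vertices cannot increase
$\gi$; see \cite{KM09}. The basic bounds are the following.

\begin{Fact}[\cite{BCG}]\label{chain}
Every graph satisfies $\gamma(G)\le\alpha(G)\le\gi(G)\le\theta(G)$.
\end{Fact}

\begin{theorem}[\cite{KM07,GK}]\label{quad}
Every graph satisfies $\gi(G)\le\binom{\alpha(G)+1}{2}$. For each $a\ge1$,
equality holds for some graph with $\alpha(G)=a$.
\end{theorem}

Much of the literature, surveyed in \cite{survey}, concerns the position of
$\gi$ in the chain of Fact \ref{chain}, and in particular whether a small team
of guards must be explained by a small clique partition. If $\gi(G)\le2$, then
$\gi(G)=\theta(G)$, but the equality $\alpha=\gi$ does not force $\gi=\theta$
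in general \cite{KM05}. The Gamma-Theta conjecture asserted that $\gamma=\gi$
does force it. Adamczewski and Klostermeyer \cite{AK} disproved this with a
strongly regular graph on 243 vertices.

The position of $\gi$ in a typical graph has remained undetermined.
MacGillivray, Mynhardt and Virgile \cite{MMV} deduced from Theorem \ref{quad}
that $\gi=O(\log^{2}n)$ for almost all graphs, whereas the lower bound
$\alpha$ is $(2+o(1))\log_2n$. We know of no better estimate. For sparse
random graphs the gap is wider, since Theorem \ref{quad} says nothing once
$\alpha\ge\sqrt{2n}$.

\section{Almost All Graphs}

Our main result is that the lower bound $\alpha$ is correct to within a
factor of two.

\begin{theorem}\label{main}
For every $\eps>0$ there is a $d_0$ such that, whenever $np\ge d_0$, the graph
$G=G(n,p)$ w.h.p.\ satisfies
\[
\alpha(G)\le\gi(G)\le(2+\eps)\,\alpha(G).
\]
In particular, $(2-o(1))\log_2n\le\gi(G)\le(4+o(1))\log_2n$ for almost all
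graphs.
\end{theorem}

If $np<d_0$, then w.h.p.\ there are at most $d_0n$ edges, and Tur\'an's
theorem gives $\alpha\ge n/(2d_0+1)$. Hence \emph{$\gi(G(n,p))$ has the same
order as $\alpha(G(n,p))$ for every $p$}. When $p$ is close to $1$, the factor
two can be removed.

\begin{theorem}\label{dense}
For every $\eps\in(0,1)$ there is a $q_0>0$ such that, whenever $q\le q_0$,
the graph $G=G(n,p)$ w.h.p.\ satisfies
\[
\lfloor(2-\eps)L\rfloor+1\le\alpha(G)\le\gi(G)\le\lfloor(2+\eps)L\rfloor+1 .
\]
\end{theorem}

Thus $\gi\le(1+o(1))\alpha+1$ w.h.p.\ when $p\to1$. If $p=1-n^{-c}$, where
$0<c<1$ and $2/c$ is not an integer, then w.h.p.\ $\alpha=\gi=\lfloor
2/c\rfloor+1$ exactly. The cliques of these graphs have $O(n^c\log n)$
vertices, so $\theta\ge n^{1-c-o(1)}$.

The strategies behind these theorems are deterministic. One of them gives the
following bound, which applies to all graphs.

\begin{theorem}\label{holes}
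Let $a\ge2$ and $b\ge1$. If $\overline{G}$ has no subgraph $K_{a,b}$, then
$\gi(G)\le2a+b-2$. Consequently, every graph satisfies $\gi(G)\le3h(G)+1$.
\end{theorem}

Theorems \ref{main} and \ref{holes} are proved in Section \ref{sec:holes}, and
Theorem \ref{dense} in Section \ref{sec:dense}. Two probabilistic estimates
are deferred to the appendix. Section \ref{sec:triples} turns from typical
graphs to arbitrary ones and settles the problem of realizable triples.

\section{Bipartite Holes}\label{sec:holes}

Our first strategy maintains a Hall-type condition on small sets of vertices.
Taking the union of the sets for which such a condition is tight is an idea
of Friedman and Pippenger \cite{FP} and of Feldman, Friedman and Pippenger
\cite{FFP}, who used it for embedding trees and for nonblocking networks.

Fix integers $1\le s\le k$. For $D,X\subseteq V$ let
\[
f_D(X)=|X|+|D\setminus N[X]| .
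\]
Call $D$ \emph{safe} if $f_D(X)\le k$ for every $X$ with $|X|\le s$. The empty
set is safe, and taking $X=\emptyset$ shows that safe sets have at most $k$
vertices. A set $X$ is \emph{tight} for $D$ if $|X|\le s$ and $f_D(X)=k$. Note
that $(X,D\setminus N[X])$ is always a bipartite hole.

\begin{lemma}\label{hall}
Suppose that, for every safe set $D$,
\begin{enumerate}
\item[(i)] each tight set has fewer than $s$ vertices, and
\item[(ii)] the union of any two tight sets has at most $s$ vertices.
\end{enumerate}
Then $\gi(G)\le k$.
\end{lemma}

\pf We have $N[X_1\cup X_2]=N[X_1]\cup N[X_2]$ and $N[X_1\cap X_2]\subseteq
N[X_1]\cap N[X_2]$. Therefore
\[
f_D(X_1\cup X_2)+f_D(X_1\cap X_2)\ge f_D(X_1)+f_D(X_2).
\]
If $D$ is safe and $X_1,X_2$ are tight, then by (ii) both terms on the left
are at most $k$. So $X_1\cup X_2$ is tight.

We claim that the safe sets of maximum size form a closed family. Let $D$ be
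one of them and let $v\notin D$. Let $\mathcal{T}$ be the collection of tight
sets $X$ with $v\notin N[X]$. If $\mathcal{T}$ were empty, then $D+v$ would be
safe, contrary to maximality. Since $\mathcal{T}$ is closed under unions, it
has a member $X^*$ containing all the others. By (i), $|X^*+v|\le s$, and so
$f_D(X^*+v)\le k=f_D(X^*)$. As $v\notin X^*$, this means that some $u\in
D\setminus N[X^*]$ belongs to $N[X^*+v]$. This $u$ is a neighbor of $v$.

Put $D'=D-u+v$ and consider any $X$ with $|X|\le s$. If $v\in N[X]$, then
$f_{D'}(X)\le f_D(X)\le k$. If $X$ is not tight, then $f_{D'}(X)\le
f_D(X)+1\le k$. In the remaining case $X\in\mathcal{T}$, so $X\subseteq X^*$
and neither $u$ nor $v$ is in $N[X]$. Then $f_{D'}(X)=k$. Hence $D'$ is safe.
\done

\pfof{Theorem \ref{holes}} Take $s=2a-2$ and $k=s+b$. A tight set $X$ has
$|D\setminus N[X]|=k-|X|\ge b$, and so $|X|\le a-1$. Thus (i) and (ii) hold,
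and Lemma \ref{hall} applies. For the last statement take $a=b=h(G)+1$, unless
$h(G)=0$, in which case $G$ is complete. \done

Theorem \ref{holes} already gives the order of magnitude for almost all
graphs. To obtain the factor two, we consider two holes at once.

\begin{lemma}\label{two}
Let $L>0$ be real and let $s>2L$ be an integer. Suppose that any two bipartite
holes $(X_1,Y_1)$ and $(X_2,Y_2)$ of $G$, whose four sets each have at most
$2s$ vertices, satisfy
\begin{equation}\label{H}
|(X_1\times Y_1)\cup(X_2\times Y_2)|<L\bigl(|X_1\cup X_2|+|Y_1\cup
Y_2|\bigr)+s(s-2L).
\end{equation}
Then $\gi(G)\le2s$.
\end{lemma}

\pf We verify the conditions of Lemma \ref{hall} with $k=2s$. Let $D$ be safe.
A tight set of size $s$ would give a hole with both sides of size $s$. With an
empty second hole, (\ref{H}) would then read $s^2<s^2$. This proves (i).

Suppose (ii) fails for tight sets $X_1,X_2$ with $|X_1|\ge|X_2|$. Put
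\[
x=|X_1|,\quad b=|X_1\setminus X_2|,\quad c=|X_2\setminus X_1|,\quad t=s-x,
\quad y=2s-x-c .
\]
Since $x<s<x+c$, we have $0<t<c\le b$. Let $Y_i=D\setminus N[X_i]$. By
tightness, $|Y_1|=2s-x$ and $|Y_2|=y+b$. The set $Y_1\cup Y_2$ lies in
$D\setminus N[X_1\cap X_2]$, and $D$ is safe, so $|Y_1\cup Y_2|\le2s-(x-b)$.
Hence
\[
|Y_2\setminus Y_1|\le b\qquad\text{and}\qquad|Y_1\cap Y_2|\ge y .
\]
Apply (\ref{H}) to $(X_1,Y_1)$ together with $(X_2\setminus X_1,Y_1\cap Y_2)$,
and then to $(X_1,Y_1)$ together with $(X_2\setminus X_1,Y_2)$. This gives
\[
x(2s-x)+cy<s^2+cL,\qquad x(2s-x)+c(y+b)<s^2+(b+c)L .
\]
In terms of $\Delta=x(2s-x)+cy-s^2-cL$, these say that $\Delta<0$ and
$\Delta+b(c-L)<0$. Substituting $x=s-t$ and $y=s+t-c$, and using $s>2L$, we
find
\[
\Delta=t(c-t)+c(s-L-c)>c(L-c).
\]
Now $\Delta<0$ gives $c>L$. But then $\Delta+b(c-L)>(b-c)(c-L)\ge0$, a
contradiction. \done

\pfof{Theorem \ref{main}} Let $q_0$ be given by Theorem \ref{dense} with
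$\eps=1/2$; the proof of that theorem is independent of this one. We treat
separately the values of $n$ with $q\le q_0$ and those with $q>q_0$. If $q\le
q_0$, then w.h.p.
\[
\gi\le\lfloor5L/2\rfloor+1\le2\lfloor3L/2\rfloor+2\le2\alpha .
\]

Let $q>q_0$. Choose $\eta\in(0,1)$ with $(4+3\eta)/(2-\eta)\le2+\eps$, and put
$s=\lceil(2+\eta)L\rceil$. By Lemma \ref{randomholes} with $M=8s$, w.h.p.\ all
pairs of holes considered in Lemma \ref{two} satisfy
\[
|(X_1\times Y_1)\cup(X_2\times Y_2)|\le L\bigl(|X_1\cup X_2|+|Y_1\cup
Y_2|\bigr)+2\xi,
\]
where $\xi=(10/p+8s+\ln(np))/\lambda$. We have $\lambda\le\ln(1/q_0)$,
$\lambda/p\le1/q_0$ and $s\lambda\le3\ln(np)+\lambda$. Therefore
\[
\frac{\xi}{L^2}=\frac{10\lambda/p+8s\lambda+\lambda\ln(np)}{\ln^2(np)}
\le\frac{C}{\ln(np)},
\]
where $C$ depends only on $q_0$. If $d_0$ is large enough, then $2\xi<2\eta
L^2\le s(s-2L)$, and also $\eta L\ge2$. Lemma \ref{two} now gives
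$\gi\le2s\le(4+3\eta)L$. By Lemma \ref{indep}, for large $d_0$ we also have
$\alpha\ge(2-\eta)L$ w.h.p. \done

The next corollary begins with an analogue for $\gi$ of Hoffman's eigenvalue
bound for $\alpha$. Its other two parts concern triangle-free graphs, where a
clique partition always needs at least $n/2$ guards. Triangle-free graphs with
$\gi<\theta$ were found in \cite{MMV}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $G$ is $d$-regular of order $n$, with $d\ge1$, and all adjacency
eigenvalues after the first have absolute value at most $\mu$, then
$\gi(G)\le3\mu n/(d+\mu)+1$.
\item[(b)] The minimum of $\gi$ over triangle-free graphs of order $n$ is
$\Theta(\sqrt{n\log n})$.
\item[(c)] For all $g$ and $\eps>0$, some graph of girth greater than $g$ has
$\gi<\eps\theta$.
\end{enumerate}
\end{corollary}

\pf (a) For a hole with both sides of size $a$, the expander mixing lemma
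\cite{Hae} gives $da^2/n\le\mu a(1-a/n)$. Hence $h(G)\le\mu n/(d+\mu)$, and
Theorem \ref{holes} applies.

(b) Every triangle-free graph has $\alpha=\Omega(\sqrt{n\log n})$ \cite{AKS}.
Guo and Warnke \cite{GW} proved that, for some $C$ and all large $n$, there is
a triangle-free graph of order $n$ with an edge between any two disjoint sets
of size $\lceil C\sqrt{n\log n}\rceil$. Apply Theorem \ref{holes} to this
graph.

(c) We use the deletion argument of Erd\H{o}s \cite{Erd}, and assume $g\ge3$.
For $p=(\ln n)/n$, w.h.p.\ $G(n,p)$ has $\alpha=o(n)$ and has $o(n)$ cycles of
length at most $g$. By Theorem \ref{main}, $\gi=o(n)$. Deleting a vertex from
each short cycle leaves a graph with $\gi=o(n)$ and $\theta\ge(1/2-o(1))n$.
\done

\section{Dense Random Graphs}\label{sec:dense}

In our second strategy, the defender keeps a clique partition of a small
subgraph containing the guards, and this subgraph changes as they move.
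Related arguments, which maintain a coloring of a small part of a sparse
graph, are used in lower bounds for resolution proofs of non-colorability
\cite{BCMM,CRNPR}.

\begin{lemma}\label{closure}
Let $k\ge1$ be an integer, let $0<\delta\le1$, and put $\rho=k/(2+2\delta)$.
If every set of $m\le7k/\delta$ vertices of $G$ contains at most $\rho m$
non-edges, then $\gi(G)\le k$.
\end{lemma}

\pf Put $\sigma=(k+1)/\delta$. Given $W\subseteq V$ with $|W|\le k+1$, say
that $S\subseteq V\setminus W$ is \emph{bound to} $W$ if each vertex of $S$
has at least $k$ non-neighbors in $S\cup W$. Suppose $S$ is bound to $W$ and
$|S|\le2\sigma+1$. Then $|S\cup W|\le7k/\delta$, and counting non-edges gives
\[
k|S|/2\le\rho(|S|+|W|).
\]
Since $k/2-\rho=\delta\rho$, it follows that $|S|\le|W|/\delta\le\sigma$.

A union of sets bound to $W$ is bound to $W$. Taking unions two at a time, we
obtain a set $C(W)$, bound to $W$ and of size at most $\sigma$, that contains
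every set of size at most $2\sigma+1$ bound to $W$. Put $\cl(W)=W\cup C(W)$,
and note that $\cl(\emptyset)=\emptyset$. If $W\subseteq W'$ and $|W'|\le
k+1$, then $C(W)\setminus W'$ is bound to $W'$, so $\cl(W)\subseteq\cl(W')$.

Call $D$ \emph{good} if $|D|\le k$ and $\cl(D)$ has a partition into $k$
cliques, some possibly empty, in which the vertices of $D$ lie in different
cliques. The empty set is good. We claim that the good sets of maximum size
form a closed family.

Let $D$ be one of them, let $v\notin D$, and put $T=\cl(D+v)\setminus\cl(D)$.
Then $|T|\le\sigma+1$. Every nonempty $Z\subseteq T$ has a vertex with fewer
than $k$ non-neighbors in $Z\cup\cl(D)$. Otherwise $Z\cup C(D)$ would be a set
of size at most $2\sigma+1$, bound to $D$ and not contained in $C(D)$. So $T$
can be ordered in such a way that each of its vertices has fewer than $k$
non-neighbors among $\cl(D)$ and the earlier vertices of $T$. In this order,
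add each vertex to a clique containing none of its non-neighbors. This extends
the partition of $\cl(D)$ to $\cl(D+v)$.

The clique containing $v$ must contain some $u\in D$, for otherwise $D+v$
would be good. Thus $u$ is a neighbor of $v$. Restricting the partition to
$\cl(D-u+v)\subseteq\cl(D+v)$ shows that $D-u+v$ is good. \done

\pfof{Theorem \ref{dense}} The lower bound is in Lemma \ref{indep}. For the
upper bound let $\delta=\eps/7$ and $k=\lfloor(2+\eps)L\rfloor+1$. Then
$k>2(1+\delta)^3L$, so $\rho=k/(2+2\delta)>(1+\delta)^2L$. Choose $q_0\le1/2$
such that $40q/\delta\le q^{1/(1+\delta)}$ for all $q\le q_0$.

Let $1\le m\le7k/\delta$ and $j=\lfloor\rho m\rfloor+1$, and note that
$m/(2\rho)\le14/\delta$. The probability that some $m$-set contains at least
$j$ non-edges is at most
\[
n^m\left(\frac{em^2q}{2j}\right)^{j}\le n^m\left(\frac{40q}{\delta}\right)^{j}
\le n^mq^{(1+\delta)Lm}=\left(\frac{n}{(np)^{1+\delta}}\right)^{m}
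\le(4n^{-\delta})^m .
\]
The sum over $m$ tends to $0$, so w.h.p.\ Lemma \ref{closure} applies. \done

\section{Realizable Triples}\label{sec:triples}

A triple $(a,g,t)$ of positive integers is \emph{realizable} if some connected
graph has $\alpha=a$, $\gi=g$ and $\theta=t$. Klostermeyer and MacGillivray
\cite{KM09} studied which triples are realizable. The answer was known for
$a\le2$ and for $g\le3a/2$; see \cite[Section 4.1]{survey}. We show that the
restrictions recalled in Section 2 are the only ones.

\begin{theorem}\label{triples}
The triple $(a,g,t)$ is realizable if and only if $a\le g\le t$ and
$g\le\binom{a+1}{2}$, with $t=g$ when $g\le2$.
\end{theorem}

The main step is to turn the attacker's strategy into a graph.

\begin{lemma}\label{unfold}
If $\gi(H)\ge g\ge1$, then some graph $G$ has $\alpha(G)\le\alpha(H)$ and
$\gi(G)=\theta(G)=g$.
\end{lemma}

\pf A \emph{position} is a set $P$ of at most $g-1$ vertices of $H$. For
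$v\notin P$, the \emph{$v$-successors} of $P$ are the sets $P-u+v$, where
$u\in P$ is a neighbor of $v$, together with $P+v$ if $|P|<g-1$. Mark
positions one at a time, for as long as possible, by this rule: $P$ may be
marked if there is a vertex $v(P)\notin P$ such that all $v(P)$-successors of
$P$ are already marked. If some positions stayed unmarked, the largest ones
would form a closed family, contrary to $\gi(H)\ge g$. So every position gets
marked.

Build a rooted tree whose nodes $\tau$ carry positions $P_\tau$, and write
$v_\tau=v(P_\tau)$. The root carries $\emptyset$, and $\tau$ has one child for
each $v_\tau$-successor of $P_\tau$. The tree is finite, because the position
of a child was marked before that of its parent. We also give each node $\tau$
a set $A_\tau$ of proper ancestors, which the map $\pi\mapsto v_\pi$ sends
bijectively onto $P_\tau$. The root receives $\emptyset$. The child carrying
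$P_\tau+v_\tau$ receives $A_\tau+\tau$, and for $\pi\in A_\tau$ the child
carrying $P_\tau-v_\pi+v_\tau$ receives $A_\tau-\pi+\tau$.

The vertices of $G$ are the nodes of the tree. Its non-edges are the pairs
$\pi\tau$ with $\pi\in A_\tau$ and $v_\pi v_\tau\notin E(H)$. The two ends of
a non-edge have distinct, non-adjacent images in $H$, so
$\alpha(G)\le\alpha(H)$. In order of depth, each node has at most $g-1$
earlier non-neighbors, so a greedy partition gives $\theta(G)\le g$.

Suppose that at most $g-1$ guards can defend $G$. The attacker descends from
the root, keeping $A_\tau$ fully occupied while at $\tau$. On reaching $\tau$
he attacks it, unless it is already occupied. If $A_\tau$ remains fully
occupied, then $|P_\tau|<g-1$, and he passes to the child carrying
$P_\tau+v_\tau$. Otherwise a guard has moved to $\tau$ from some $\pi\in
A_\tau$. Then $v_\pi v_\tau\in E(H)$, and he passes to the child carrying
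$P_\tau-v_\pi+v_\tau$. The descent never ends, which is impossible in a finite
tree. Hence $\gi(G)\ge g$. \done

\pfof{Theorem \ref{triples}} Necessity follows from Fact \ref{chain}, Theorem
\ref{quad} and the result of \cite{KM05} for $\gi\le2$. The graphs $K_1$ and
$C_4$ realize the triples with $g\le2$. Let $g\ge3$, so that $a\ge2$.

In a join of graphs, each of $\alpha$, $\gi$ and $\theta$ equals its maximum
over the factors. Only the upper bound for $\gi$ needs an argument. Run an
optimal strategy on each factor with numbered imaginary guards, and keep real
guard $i$ at the location of one of the imaginary guards numbered $i$. When
$v$ is attacked, some imaginary guard $i$ in the factor of $v$ is at $v$ or
moves there. Real guard $i$ is either at that guard's previous location or in
another factor, and so it can move to $v$.

By Theorem \ref{quad} and Lemma \ref{unfold}, there is a graph $G_1$ with
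$\alpha\le a$ and $\gi=\theta=g$. Let $G_2$ be the complement of a
triangle-free graph with chromatic number $t$. It has $\alpha=2$ and
$\theta=t$, and Theorem \ref{quad} gives $\gi\le3$. The join of $G_1$, $G_2$
and $\overline{K_a}$ is connected and realizes $(a,g,t)$. \done

One question that we have not answered is whether the factor two in Theorem
\ref{main} is needed. In particular, is $\gi=(2+o(1))\log_2n$ for almost all
graphs? We also do not know the best coefficient of $h(G)$ in Theorem
\ref{holes}; edgeless graphs show that it is at least two.

\section{Appendix}

\begin{lemma}\label{randomholes}
Let $np\ge1$ and $M\ge0$. With probability at least $1-4/n$, any two bipartite
holes $(X_1,Y_1)$ and $(X_2,Y_2)$ of $G(n,p)$ that together use at most $M$
vertices satisfy
\[
|(X_1\times Y_1)\cup(X_2\times Y_2)|\le L\bigl(|X_1\cup X_2|+|Y_1\cup
Y_2|\bigr)+2\xi,
\]
where $\xi=(10/p+M+\ln(np))/\lambda$.
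\end{lemma}

\pf Consider quadruples $(X_1,Y_1,X_2,Y_2)$ with $X_i\cap Y_i=\emptyset$. Let
$m$ be the size of the union of the four sets, and let $w$ be the number of
unordered pairs having one end in $X_i$ and the other in $Y_i$ for some $i$.
Both $(X_i,Y_i)$ are holes with probability $e^{-\lambda w}$. For a given
$m\ge1$ the number of quadruples is at most
\[
\binom{n}{m}9^m\le(np)^m\left(\frac{9e}{mp}\right)^m\le(np)^me^{9/p}.
\]
So the probability that some pair of holes has $\lambda
w>m\ln(np)+10/p+m+\ln(np)$ is at most
\[
\sum_{m\ge1}\frac{e^{-1/p-m}}{np}\le\frac{2e^{-1/p}}{np}\le\frac{4}{n}.
\]
Assume there is no such pair. Then $w\le Lm+\xi$ whenever $m\le M$.

Put $P=X_1\cap Y_2$ and $Q=Y_1\cap X_2$. An unordered pair appears in both
orders in $(X_1\times Y_1)\cup(X_2\times Y_2)$ exactly when it joins $P$ to
$Q$. This union therefore has $w+|P||Q|$ elements. Since $(P,Q)$ is itself a
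hole, $|P||Q|\le L(|P|+|Q|)+\xi$. Finally, $P$ and $Q$ are disjoint subsets of
$(X_1\cup X_2)\cap(Y_1\cup Y_2)$, so $m+|P|+|Q|\le|X_1\cup X_2|+|Y_1\cup
Y_2|$. \done

The last lemma is standard. We include the argument for dense graphs in order
to cover the range $p\to1$.

\begin{lemma}\label{indep}
Let $0<\eps<1$. If $p$ is bounded away from $0$, then w.h.p.\
$\alpha(G(n,p))\ge\lfloor(2-\eps)L\rfloor+1$. There is a $d_0$ such that
w.h.p.\ $\alpha(G(n,p))\ge(2-\eps)L$ whenever $np\ge d_0$.
\end{lemma}

\pf Let $p$ be bounded away from $0$, and let $Z$ count the independent sets
of size $r=\lfloor(2-\eps)L\rfloor+1=O(\log n)$. Two random $r$-sets share
exactly $j$ vertices with probability at most $(r^2/n)^j$. Also
$q^{-(r-1)/2}\le q^{-(1-\eps/2)L}\le n^{1-\eps/2}$. Hence
\[
\frac{\operatorname{Var}Z}{(\mathbb{E}Z)^2}\le\sum_{j=2}^{r}
\left(\frac{r^2}{n}\right)^{j}q^{-\binom{j}{2}}
\le\sum_{j\ge2}\bigl(r^2n^{-\eps/2}\bigr)^j\to0,
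\]
and Chebyshev's inequality gives the first statement.

For the second, by passing to subsequences we may now assume $p\to0$. Frieze
\cite{Fr} proved that if $d=np=o(n)$ exceeds a sufficiently large constant,
then w.h.p.\ $\alpha(G(n,p))$ is within $1/p$ of $(2/p)(\ln d-\ln\ln
d-\ln2+1)$. Since $L\le(\ln d)/p$, the statement follows. \done

\end{document}
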